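\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Boundary H\"older estimates without traces]{Boundary H\"older estimates for kinetic Fokker-Planck equations, without traces or flattening}
\author{Claude}
\date{Autonomous unpublished manuscript}

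\begin{document}

\begin{abstract}
We give a short proof of Silvestre's H\"older estimate up to the boundary for kinetic Fokker-Planck equations with measurable coefficients and influx data. One explicit cutoff function shows that the outgoing and grazing parts of the boundary are removable for nonnegative subsolutions. It replaces the flattening of the boundary, the trace theory and the boundary chain rule of the earlier proofs. Convex and nonconvex domains are covered by the same argument, with an explicit dependence on curvature and velocity. The local upper bound and the infinite order of vanishing on the incoming boundary are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the behavior near $\partial\Omega$ of weak solutions to
\begin{align}
(\partial_t+v\cdot\nabla_x)f-\dv_v(a\nabla_vf)+b\cdot\nabla_vf&=G &&\text{for } x\in\Omega, \label{e:kFP}\\
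f&=g &&\text{on } \gamma_-. \label{e:influx}
\end{align}
The open set $\Omega\subset\R^d$ has a $C^{1,1}$ boundary, and $\gamma_-$ is the set of boundary points where the velocity points into $\Omega$. The coefficients are measurable functions of $(t,x,v)$. The matrix $a$ is symmetric with eigenvalues in $[\lambda,\Lambda]\subset(0,\infty)$, and $b$ and $G$ are bounded.

In the interior, solutions are bounded and H\"older continuous by the kinetic De Giorgi-Nash-Moser theory \cite{PP,WZ,GIMV,GI,GM}. Silvestre \cite{S} and, independently, Zhu \cite{Z} showed that the H\"older continuity persists up to the boundary. Most of the technical effort in those proofs goes into making sense of nonlinear functions of $f$ on the boundary. Our aim is to show that this step can be skipped.

\subsection{Notation}

Points of $\R^{1+2d}$ are written $z=(t,x,v)$, and $T=\partial_t+v\cdot\nabla_x$. The Galilean product and the kinetic dilation are
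\[ (t,x,v)\circ(s,y,w)=(t+s,\,x+y+sv,\,v+w),\qquad S_r(t,x,v)=(r^2t,r^3x,rv). \]
As in \cite{S}, we set
\[ Q_r=(-r^2,0]\times B_{r^3}\times B_r,\qquad Q_r(z)=z\circ Q_r,\qquad \HH_r(z)=Q_r(z)\cap\{x\in\Omega\}. \]
Let $n$ be the outer unit normal of $\Omega$. The set $\gamma=\{z:x\in\partial\Omega\}$ splits into $\gamma_-$, $\gamma_0$ and $\gamma_+$, where $v\cdot n$ is negative, zero and positive respectively. Its surface measure is $\mathrm d\gamma$. If $u$ is defined for $x\in\Omega$, then $u\one_\Omega$ is its extension by zero.

Throughout, we fix $z^0=(t^0,x^0,v^0)$ with $x^0\in\overline\Omega$. Let $\kappa\geq0$ be the least number such that
\begin{equation}\label{e:kappa}
(x-y)\cdot n(y)\leq\kappa|x-y|^2\quad\text{for all } x\in\Omega \text{ and } y\in\partial\Omega \text{ with } |y-x^0|\leq 1+|v^0|.
\end{equation}
This is the exterior ball condition, and $\kappa$ is finite because $\partial\Omega$ is $C^{1,1}$. The domain and the point $z^0$ enter the estimates through
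\[ K:=\kappa\,(3+|v^0|)^2 . \]
If $\Omega$ is convex, then $K=0$ for every $z^0$.

\subsection{Main results}

We prove the three main theorems of \cite{S}, with the same numbering. The kinetic H\"older norm is recalled in Section \ref{s:galilean} and the notion of solution in Section \ref{s:solution}.

\begin{theorem}\label{t:Linfty}
Let $f\geq0$ be a weak subsolution of \eqref{e:kFP} in $\HH_1(z^0)$ with zero influx. Then
\[ \esssup_{\HH_{1/2}(z^0)}f\leq C\left(\|f\|_{L^2(\HH_1(z^0))}+\|G\|_{L^\infty(\HH_1(z^0))}\right), \]
where $C$ depends only on $d$, $\lambda$, $\Lambda$ and $\|b\|_{L^\infty}$.
\end{theorem}

The central result is the H\"older estimate.

\begin{theorem}\label{t:Calpha}
There is $\alpha\in(0,1)$, depending only on $d$, $\lambda$ and $\Lambda$, such that every weak solution of \eqref{e:kFP}--\eqref{e:influx} in $\HH_1(z^0)$ satisfies
\[ \|f\|_{C^\alpha(\HH_{1/2}(z^0))}\leq C(1+K)^\alpha\left(\|f\|_{L^2(\HH_1(z^0))}+\|g\|_{C^\alpha(\gamma_-\cap Q_1(z^0))}+\|G\|_{L^\infty(\HH_1(z^0))}\right). \]
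The constant $C$ depends only on $d$, $\lambda$, $\Lambda$ and $\|b\|_{L^\infty}$. In particular, for convex domains the estimate is independent of $\Omega$ and $z^0$.
\end{theorem}

In the nonconvex case, the factor $(1+K)^\alpha$ makes explicit a dependence that is left unspecified in \cite{S}.

\begin{theorem}\label{t:Cinfty}
Let $z^0\in\gamma_-$, and let $f$ be a weak solution in $\HH_1(z^0)$ with $g=0$ and $G=0$. For every $q\in\mathbb N$,
\[ \|f\|_{L^\infty(\HH_r(z^0))}\leq Cr^q\|f\|_{L^2(\HH_1(z^0))}\qquad\text{for } 0<r\leq1/2, \]
where $C$ depends only on $q$, $d$, $\lambda$, $\Lambda$, $\|b\|_{L^\infty}$, $v^0\cdot n$ and $K$.
\end{theorem}

The overall plan is Silvestre's. Truncations of $f$, extended by zero, are subsolutions in a full cylinder, so interior estimates apply to them. Near $\gamma_-$ they vanish on a large set, because much of the cylinder lies outside the domain.

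What changes is the proof that they are subsolutions. In \cite[Sections 3--5]{S}, this goes through a flattening of the boundary, a density theorem in a kinetic Sobolev space, a weighted trace inequality, the identification of the trace with $g$, a chain rule with boundary terms, and a cutoff near $\gamma_+$. Zhu \cite{Z} uses a renormalization formula with traces, and extends the solution across $\gamma_0\cup\gamma_+$ by means of the existence theory for the influx problem. Hou \cite{H} extends truncations by zero, also through a weak trace and a renormalization formula. Niebel and Valentini \cite{NV} have recently established the natural trace inequality and Green's formula for bounded velocities, by a delicate multiplier argument. Finer regularity results near $\gamma_0$, such as \cite{KW}, use the theorem of \cite{S} as an input.

We use no boundary values of $f$ at all. By the definition of weak solution, if $g\leq k$ then $(f-k)\one_\Omega$ is a subsolution in the \emph{open} set obtained by deleting $\gamma_0\cup\gamma_+$. There, the interior chain rule allows us to take the positive part. We then put the deleted set back with the cutoff
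\[ \psi\big(\rho(x+\eps v)/\eps^2\big), \]
where $\rho$ is a defining function of $\Omega$. It discards the particles that will be outside $\Omega$, or nearly so, after flying freely for a time $\eps$. The way we estimate its errors, by a sign condition and an $L^2$ bound on shrinking sets, is borrowed from \cite[Lemma 4.6]{S}. The new feature is that this cutoff vanishes in a full neighborhood of $\gamma_0\cup\gamma_+$, which is why no trace is needed. It comes with no change of variables, and its properties follow from Taylor's formula.

Flattening is not needed in the rest of the proof either. Across a cylinder of radius $r$ the boundary bends by $O(r^4)$, while the cylinder has spatial width $r^3$. Finally, a single oscillation lemma and a single iteration cover all points, near $\gamma_-$ or away from it.

We quote no result about boundaries. The only external inputs are two interior estimates from \cite{GM}, stated in Section \ref{s:interior}. They play the same role as the two interior estimates quoted in \cite[Section 6]{S}.

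\section{Galilean invariance and the kinetic distance}\label{s:galilean}

Left translations $z\mapsto\zeta\circ z$ preserve Lebesgue measure and commute with $T$ and $\nabla_v$. The substitution $\tilde u(\zeta)=u(z\circ S_r\zeta)$ takes \eqref{e:kFP} in $Q_r(z)$ to an equation of the same form in $Q_1$. The ellipticity constants are unchanged, the drift is multiplied by $r$, and the source by $r^2$.

H\"older norms $\|\cdot\|_{C^\alpha}=\|\cdot\|_{L^\infty}+[\,\cdot\,]_{C^\alpha}$ are taken with respect to the distance of \cite{IS},
\[ d_\ell(z,z')=\min_{w\in\R^d}\max\left(|t-t'|^{1/2},\ |x-x'-(t-t')w|^{1/3},\ |v-w|,\ |v'-w|\right). \]
We need three facts, each a direct consequence of the triangle inequality in $\R^d$.
\begin{enumerate}
\item[(a)] Any two points of $Q_r(z)$ are at distance at most $2r$ (take $w=v$).
\item[(b)] If $t'\leq t$ and $d_\ell(z,z')=r>0$, then $z'\in Q_{3r}(z)$.
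\item[(c)] If $z\in Q_{1/2}(z^0)$, then $Q_{1/2}(z)\subset Q_1(z^0)$.
\end{enumerate}

\section{Solutions and subsolutions}\label{s:solution}

For $x\notin\Omega$ we set $a=\lambda\mathrm I$, $b=0$ and $G=0$. We write
\[ \EE(u,\varphi)=\int_{\R^{1+2d}}\big(-u\,T\varphi+a\nabla_vu\cdot\nabla_v\varphi+(b\cdot\nabla_vu)\varphi\big)\dd z . \]
Let $Q$ be a kinetic cylinder, $O\subset Q$ an open set, and $h\in L^\infty(Q)$. A function $u$ with $u,\nabla_vu\in L^2(Q)$ is a \emph{subsolution in $O$ with source $h$} if
\[ \EE(u,\varphi)\leq\int h\varphi\dd z\qquad\text{for all nonnegative } \varphi\in C^1_c(O). \]
A subsolution in $Q$ means a subsolution in its interior. Since $\gamma_0\cup\gamma_+$ is closed, the set
\[ Q^*:=(\operatorname{int}Q)\setminus(\gamma_0\cup\gamma_+) \]
is open. Note that it contains points on both sides of $\gamma$, as well as the points of $\gamma_-$ interior to $Q$.

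\begin{definition}\label{d:sol}
Let $f,\nabla_vf\in L^2(\HH_1(z^0))$. We call $f$ a weak solution of \eqref{e:kFP}--\eqref{e:influx} if
\begin{equation}\label{e:weak}
\EE(f\one_\Omega,\varphi)=\int G\varphi\dd z+\int_{\gamma_-}g\varphi\,|v\cdot n|\dd\gamma\qquad\text{for all } \varphi\in C^1_c(Q_1(z^0)^*).
\end{equation}
We call $f$ a weak subsolution with zero influx if $f\one_\Omega$ is a subsolution in $Q_1(z^0)^*$ with source $G$.
\end{definition}

These are the conditions of \cite[Definitions 5.1 and 5.3]{S}, imposed on fewer test functions. Our theorems therefore apply to all solutions and subsolutions in the sense of that paper.

\subsection{The chain rule in an open set}

The following lemma is standard and involves no boundary. We prove it by mollifying in the Galilean group, as is done in \cite{GM,S}.

\begin{lemma}\label{l:chain}
Let $u$ be a subsolution in $O$ with source $h$. Let $\beta\in C^2(\R)$ satisfy $\beta'\geq0$ and $\beta''\geq0$, with $\beta''$ bounded. Then
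\begin{equation}\label{e:chain}
\EE(\beta(u),\varphi)\leq\int\beta'(u)h\varphi\dd z\qquad\text{for all nonnegative } \varphi\in C^1_c(O).
\end{equation}
Moreover, $u_+$ is a subsolution in $O$ with source $|h|$.
\end{lemma}

\begin{proof}
Let $\eta_\eps\geq0$ be a standard mollifier, and write $w_\eps(z)=\int\eta_\eps(\zeta)w(\zeta\circ z)\dd\zeta$. This smoothing converges in $L^2_{loc}$ and commutes with $T$ and $\nabla_v$. Set $F=a\nabla_vu$ and $H=h-b\cdot\nabla_vu$. For small $\eps$, we have $Tu_\eps-\dv_vF_\eps\leq H_\eps$ pointwise on $\supp\varphi$. Multiplying by $\beta'(u_\eps)\varphi\geq0$ and integrating by parts gives
\[ \int-\beta(u_\eps)T\varphi+\beta'(u_\eps)\big(F_\eps\cdot\nabla_v\varphi-H_\eps\varphi\big)\dd z\leq\|\beta''\|_{L^\infty}\int(F_\eps\cdot\nabla_vu_\eps)_-\,\varphi\dd z. \]
The right-hand side tends to zero, because $F_\eps\cdot\nabla_vu_\eps\to a\nabla_vu\cdot\nabla_vu\geq0$ in $L^1_{loc}$. On the left, $\beta(u_\eps)\to\beta(u)$ in $L^1_{loc}$ and $\beta'(u_\eps)\to\beta'(u)$ in $L^2_{loc}$. This proves \eqref{e:chain}.

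For the last claim, take convex $\beta_j\in C^2$ with $\beta_j=0$ on $(-\infty,0]$ and $\beta_j'=1$ on $[1/j,\infty)$. Then $\beta_j'(u)h\leq|h|$, while $\beta_j(u)\to u_+$ and $\nabla_v\beta_j(u)\to\nabla_vu_+$ in $L^2$.
\end{proof}

\subsection{Removing the outgoing and grazing boundary}

The next lemma is the main point of this note.

\begin{lemma}\label{l:removable}
Let $u\geq0$ be a subsolution in $Q^*$ with source $h$. Suppose that $u$ and $h$ vanish for $x\notin\Omega$. Then $u$ is a subsolution in all of $Q$, with the same source.
\end{lemma}

\begin{proof}
Let $\varphi\in C^1_c(\operatorname{int}Q)$ be nonnegative. If its support misses $\gamma$, there is nothing to prove. By a partition of unity in $x$, we may thus assume that $\varphi$ is supported over a ball in which $\Omega=\{\rho>0\}$ and $\partial\Omega=\{\rho=0\}$. Here $\rho(x)=\Gamma(x')-x_d$ in suitable orthonormal coordinates, with $\Gamma\in C^{1,1}(\R^{d-1})$. In that ball, $n=-\nabla\rho/|\nabla\rho|$. By Taylor's formula, there is $N>0$ such that on $\supp\varphi$
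\begin{equation}\label{e:taylor}
|\rho(x+\eps v)-\rho(x)-\eps v\cdot\nabla\rho(p)|\leq N\eps^2\qquad\text{for both } p=x \text{ and } p=x+\eps v.
\end{equation}
Fix a smooth nondecreasing $\psi$ with $\psi=0$ on $(-\infty,2]$ and $\psi=1$ on $[3,\infty)$, and define the $C^1$ function
\[ \chi_\eps(x,v)=\psi\left(\frac{\rho(x+\eps v)}{N\eps^2}\right). \]

We first check that $\varphi\chi_\eps\in C^1_c(Q^*)$. At a point of $\gamma$ in its support, $\rho(x)=0$ and $\rho(x+\eps v)\geq2N\eps^2$. Then \eqref{e:taylor} with $p=x$ gives $v\cdot\nabla\rho(x)\geq N\eps>0$, so this point is in $\gamma_-$.

Next we bound the derivatives of $\chi_\eps$. Within $\supp\varphi$, they vanish outside
\[ \Sigma_\eps=\supp\varphi\cap\{2N\eps^2\leq\rho(x+\eps v)\leq3N\eps^2\}. \]
For fixed $(t,x',v)$, this confines $x_d$ to an interval of length $N\eps^2$. At points of $\Sigma_\eps$ with $x\in\Omega$, we have $\rho(x)>0$, so \eqref{e:taylor} with $p=x+\eps v$ gives $v\cdot\nabla\rho(x+\eps v)\leq4N\eps$. Hence, with $C$ independent of $\eps$,
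\[ |\Sigma_\eps|\leq C\eps^2,\qquad\text{and}\qquad |\nabla_v\chi_\eps|\leq\frac C\eps,\quad T\chi_\eps\leq\frac C\eps\quad\text{on } \Sigma_\eps\cap\{x\in\Omega\}. \]
The last bound is one-sided, which is enough because $u\varphi\geq0$. Testing with $\varphi\chi_\eps$, we get
\begin{align*}
\int\chi_\eps\big(-u\,T\varphi+a\nabla_vu\cdot\nabla_v\varphi+(b\cdot\nabla_vu-h)\varphi\big)\dd z
&\leq\int\varphi\big(u\,T\chi_\eps-a\nabla_vu\cdot\nabla_v\chi_\eps\big)\dd z\\
&\leq\frac C\eps\int_{\Sigma_\eps}\big(u+|\nabla_vu|\big)\dd z\\
&\leq C\left(\int_{\Sigma_\eps}\big(u^2+|\nabla_vu|^2\big)\dd z\right)^{1/2}.
\end{align*}
The right-hand side tends to zero, since $|\Sigma_\eps|\to0$. On the left, the integrand vanishes for $x\notin\Omega$, and $\chi_\eps\to1$ at each point of $\supp\varphi$ with $x\in\Omega$. Dominated convergence yields $\EE(u,\varphi)\leq\int h\varphi\dd z$.
\end{proof}

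The constants $N$ and $C$ above depend on $\Omega$ and on the velocities in $Q$. They disappear in the limit and do not affect any later estimate.

\begin{corollary}\label{c:truncation}
Let $f$ be a weak solution, $Q\subset Q_1(z^0)$ a cylinder, and $k\in\R$. If $g\leq k$ on $\gamma_-\cap Q$, then $(f-k)_+\one_\Omega$ is a subsolution in $Q$ with source $|G|$. If $g\geq k$ on $\gamma_-\cap Q$, the same holds for $(k-f)_+\one_\Omega$. In particular, both conclusions hold for every $k$ when $\gamma_-\cap Q=\emptyset$.
\end{corollary}

\begin{proof}
For $\varphi\in C^1_c(Q^*)$, the divergence theorem gives $\EE(\one_\Omega,\varphi)=\int_{\gamma_-}\varphi|v\cdot n|\dd\gamma$. By \eqref{e:weak},
\[ \EE((f-k)\one_\Omega,\varphi)=\int G\varphi\dd z+\int_{\gamma_-}(g-k)\varphi\,|v\cdot n|\dd\gamma. \]
If $g\leq k$, this shows that $(f-k)\one_\Omega$ is a subsolution in $Q^*$ with source $G$. Apply Lemma \ref{l:chain} with $O=Q^*$, and then Lemma \ref{l:removable}. The second claim is the first one for $-f$.
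\end{proof}

\section{Interior estimates}\label{s:interior}

We quote two results of Guerand and Mouhot. Their subsolutions \cite[Definition 1]{GM} are the functions in $L^\infty_tL^2_{x,v}\cap L^2_{t,x}H^1_v$ that satisfy \eqref{e:chain} whenever $\beta'$ and $\beta''$ are nonnegative and bounded. By Lemma \ref{l:chain}, only the bound in $L^\infty_tL^2_{x,v}$ needs checking for our subsolutions. It is trivial for bounded functions. For a nonnegative subsolution $u$ in $Q_1$, use \eqref{e:chain} with some $\beta(s)\geq s_+^2$ and $\varphi=\eta(t)\xi(x,v)$, where $0\leq\xi\in C^1_c(B_1\times B_1)$. It shows that the integrable function $t\mapsto\iint\beta(u)\xi\dd x\dd v$ has distributional derivative bounded above by a function in $L^1(-1,0)$. Hence $u\in L^\infty_tL^2_{x,v}(Q_R)$ for every $R<1$.

The first result is the local upper bound, which goes back to \cite{PP,GIMV}.

\begin{proposition}[{\cite[Proposition 12]{GM}}]\label{p:sup}
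Let $r\leq1$, and let $u\geq0$ be a subsolution in $Q_r(z)$ with source $h$. Then
\[ \esssup_{Q_{r/2}(z)}u\leq C\left(|Q_r|^{-1/2}\|u\|_{L^2(Q_r(z))}+r^2\|h\|_{L^\infty(Q_r(z))}\right), \]
where $C$ depends only on $d$, $\lambda$, $\Lambda$ and $\|b\|_{L^\infty}$.
\end{proposition}

To get this form, rescale to $Q_1$, apply the cited estimate to $Q_{1/2}(-s,0,0)\subset Q_{3/4}(-s,0,0)$, and let $s\downarrow0$.

The second result is the weak Harnack inequality (see also \cite{GI}). Set
\[ \omega=\tfrac1{40},\qquad P=\left(-\tfrac{21}{3200},-\tfrac{19}{3200}\right]\times B_{\omega^3}\times B_\omega,\qquad P_r(z)=z\circ S_rP. \]
Thus $P$ is a copy of $Q_\omega$ lying strictly in its past.

\begin{proposition}[{\cite[Theorem 5]{GM}}]\label{p:harnack}
There are $p,C>0$, depending only on $d$, $\lambda$ and $\Lambda$, with the following property. If $\|b\|_{L^\infty}\leq\Lambda$, $w\geq0$ is bounded, and $-w$ is a subsolution in $Q_1$ with source $h$, then
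\[ \left(\int_Pw^p\dd z\right)^{1/p}\leq C\left(\essinf_{Q_\omega}w+\|h\|_{L^\infty(Q_1)}\right). \]
\end{proposition}

We use it only through the usual growth lemma.

\begin{corollary}\label{c:growth}
For each $\mu\in(0,1)$ there is $\theta\in(0,1)$, depending only on $\mu$, $d$, $\lambda$ and $\Lambda$, with the following property. Let $r\|b\|_{L^\infty}\leq\Lambda$, and let $u$ be a subsolution in $Q_r(z)$ with source $h$ and $0\leq u\leq M$. If $u=0$ on at least a fraction $\mu$ of $P_r(z)$, then
\[ u\leq(1-\theta)M+r^2\|h\|_{L^\infty}\qquad\text{a.e.\ in } Q_{\omega r}(z). \]
\end{corollary}

\begin{proof}
Rescale to $Q_1$ and apply Proposition \ref{p:harnack} to $w=M-u$. The left-hand side is at least $(\mu|P|)^{1/p}M$.
\end{proof}

\section{The upper bound}

\begin{proof}[Proof of Theorem \ref{t:Linfty}]
By Lemma \ref{l:removable}, $f\one_\Omega$ is a subsolution in $Q_1(z^0)$. Apply Proposition \ref{p:sup}.
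\end{proof}

\section{The H\"older estimate}

Let $\delta=\omega^3/6$. Let $\mu\in(0,1/2)$ be the fraction of the unit ball of $\R^d$ in which the first coordinate exceeds $1/2$, and let $\theta$ be given by Corollary \ref{c:growth} for this $\mu$. We work at scales below
\[ r_0:=\frac{\delta}{1+K+\|b\|_{L^\infty}/\Lambda}. \]
In this section $f$ is a weak solution, and $z=(t,x,v)$ is any point of
\[ D:=Q_{1/2}(z^0)\cap\{x\in\overline\Omega\}. \]

The first lemma adapts \cite[Lemma 8.3]{S} to domains that need not be convex.

\begin{lemma}\label{l:exterior}
Let $r\leq r_0$. If $Q_{\delta r}(z)$ meets $\gamma_-$, then at least a fraction $\mu$ of $P_r(z)$ lies outside $\{x\in\Omega\}$.
\end{lemma}

\begin{proof}
Let $(t^1,x^1,v^1)=z\circ S_r(s^1,y^1,w^1)\in\gamma_-$ with $(s^1,y^1,w^1)\in Q_\delta$, and let $n=n(x^1)$. For $(s,y,w)\in P$, the position $X$ of the point $z\circ S_r(s,y,w)$ satisfies
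\begin{align*}
X-x^1&=r^2(s-s^1)v+r^3(y-y^1)\\
&=r^2(s-s^1)v^1+r^3\big(y-y^1-(s-s^1)w^1\big).
\end{align*}
Here $-1<s-s^1<0$ and $v^1\cdot n<0$. The first line gives $|X-x^1|\leq r^2(3+|v^0|)$, and the second gives $(X-x^1)\cdot n\geq r^3(y\cdot n-2\delta)$. If $X\in\Omega$, then \eqref{e:kappa} implies
\[ r^3(y\cdot n-2\delta)\leq Kr^4\leq\delta r^3 . \]
So $X\notin\Omega$ whenever $y\cdot n>3\delta=\omega^3/2$, and this holds on a fraction $\mu$ of $P$.
\end{proof}

We measure the oscillation of $f$ and $g$ together. Let $I_r(z)$ be the smallest closed interval that contains almost every value of $f$ in $\HH_r(z)$ and every value of $g$ in $\gamma_-\cap Q_r(z)$. It is nonempty, because $\HH_r(z)$ has positive measure. Let
\[ A:=\|f\|_{L^2(\HH_1(z^0))}+\|g\|_{C^\alpha(\gamma_-\cap Q_1(z^0))}+\|G\|_{L^\infty(\HH_1(z^0))}, \]
where $\alpha\in(0,1)$ is fixed so that
\[ \sigma^\alpha\geq1-\theta/2,\qquad\text{with } \sigma:=\omega\delta. \]
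Thus $\alpha$ depends only on $d$, $\lambda$ and $\Lambda$. By Corollary \ref{c:truncation}, the functions $(\pm f-\|g\|_{L^\infty})_+\one_\Omega$ are subsolutions in $Q_{1/2}(z)\subset Q_1(z^0)$. Since $r_0<1/4$, Proposition \ref{p:sup} gives
\begin{equation}\label{e:start}
I_{r_0}(z)\subset[-CA,CA].
\end{equation}

\begin{lemma}\label{l:osc}
For $0<r\leq r_0$, we have $|I_{\sigma r}(z)|\leq(1-\theta)|I_r(z)|+2Ar^\alpha$.
\end{lemma}

\begin{proof}
Write $I_r(z)=[m,M]$. We choose a radius $R\in\{r,\delta r\}$ and levels $m\leq k_-\leq k_+\leq M$ as follows.
\begin{itemize}
\item If $Q_{\delta r}(z)$ meets $\gamma_-$, let $R=r$, and let $k_-$ and $k_+$ be the infimum and the supremum of $g$ on $\gamma_-\cap Q_r(z)$.
\item Otherwise, let $R=\delta r$, and let $k_-=k_+$ be a median of $f$ on $P_R(z)\cap\{x\in\Omega\}$. If this set is null, any number in $[m,M]$ will do.
\end{itemize}
In both cases $k_-\leq g\leq k_+$ on $\gamma_-\cap Q_R(z)$, and $k_+-k_-\leq2r^\alpha[g]_{C^\alpha}$ by (a). According to Corollary \ref{c:truncation},
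\[ (f-k_+)_+\one_\Omega\qquad\text{and}\qquad(k_--f)_+\one_\Omega \]
are subsolutions in $Q_R(z)$ with source $|G|$. They are bounded by $M-k_+$ and $k_--m$ respectively. Each vanishes on at least a fraction $\mu$ of $P_R(z)$. This follows from Lemma \ref{l:exterior} in the first case, and from the choice of the median in the second. By Corollary \ref{c:growth}, almost everywhere in $\HH_{\omega R}(z)$,
\[ k_--(1-\theta)(k_--m)-r^2\|G\|_{L^\infty}\leq f\leq k_++(1-\theta)(M-k_+)+r^2\|G\|_{L^\infty}. \]
The values of $g$ in $\gamma_-\cap Q_{\omega R}(z)$ obey the same bounds. Since $\sigma r\leq\omega R$, we conclude that
\[ |I_{\sigma r}(z)|\leq(1-\theta)(M-m)+\theta(k_+-k_-)+2r^2\|G\|_{L^\infty}\leq(1-\theta)|I_r(z)|+2Ar^\alpha.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Calpha}]
Let $L=\max(|I_{r_0}(z)|,4A/\theta)$, so that $L\leq CA$ by \eqref{e:start}. We have $(1-\theta)L+2A\leq(1-\theta/2)L\leq\sigma^\alpha L$. Lemma \ref{l:osc} and induction then give $|I_{\sigma^jr_0}(z)|\leq L\sigma^{j\alpha}$ for all $j\geq0$. Therefore
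\begin{equation}\label{e:decay}
|I_r(z)|\leq CA\,(r/r_0)^\alpha\qquad\text{for all } z\in D \text{ and } 0<r\leq r_0.
\end{equation}

It remains to read \eqref{e:decay} as a H\"older bound. Let $\bar f(z)$ be the only point common to the nested intervals $I_r(z)$. By \eqref{e:start}, $|\bar f|\leq CA$. If $z'\in D\cap Q_r(z)$, then $Q_s(z')\subset Q_r(z)$ for small $s$, so $\bar f(z')\in I_r(z)$. Together with (b) and \eqref{e:decay}, this gives
\[ |\bar f(z)-\bar f(z')|\leq CA\,\big(d_\ell(z,z')/r_0\big)^\alpha \]
for $z,z'\in D$ with $3d_\ell(z,z')\leq r_0$. For the remaining pairs, the same bound follows from $|\bar f|\leq CA$.

Finally, $|f-\bar f|\leq CA(r/r_0)^\alpha$ almost everywhere in $\HH_r(z)\cap D$. For each $r\leq r_0$, the interiors of countably many of these sets cover the interior of $\HH_{1/2}(z^0)$. Letting $r\to0$, we get $f=\bar f$ almost everywhere. Since $1/r_0\leq C(1+K)$, the theorem is proved.
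\end{proof}

By construction, the continuous representative $\bar f$ equals $g$ on $\gamma_-\cap Q_{1/2}(z^0)$.

\section{Decay at incoming points}

The argument is that of \cite[Section 9]{S}, with \eqref{e:kappa} in place of convexity and flattening.

\begin{proof}[Proof of Theorem \ref{t:Cinfty}]
Let $n=n(x^0)$ and $\nu=-v^0\cdot n>0$, and let $r\leq1/2$. Suppose that $(s,y,w)\in Q_1$ and that $z^0\circ S_r(s,y,w)$ has its position $X$ in $\Omega$. Since $X-x^0=r^2sv^0+r^3y$, condition \eqref{e:kappa} gives
\[ r^2|s|\nu+r^3y\cdot n=(X-x^0)\cdot n\leq Kr^4 . \]
Hence $|s|\leq(1+K)r/\nu$, and so $|\HH_r(z^0)|\leq(1+K)(r/\nu)|Q_r|$.

Write $m(r)=\|f\|_{L^\infty(\HH_r(z^0))}$. By Corollary \ref{c:truncation}, $f_+\one_\Omega$ and $f_-\one_\Omega$ are subsolutions in $Q_1(z^0)$ with zero source. Proposition \ref{p:sup} yields
\[ m(1/2)\leq C\|f\|_{L^2(\HH_1(z^0))},\qquad m(r/2)\leq C\left(\frac{(1+K)r}{\nu}\right)^{1/2}m(r). \]
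Choose $r_1\leq1/2$ so small that the factor in front of $m(r)$ is at most $2^{-q}$ for all $r\leq r_1$. Iterating, we obtain $m(r)\leq(2r/r_1)^q\,m(1/2)$ for all $r\leq1/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{GIMV} F.~Golse, C.~Imbert, C.~Mouhot and A.~Vasseur. Harnack inequality for kinetic Fokker-Planck equations with rough coefficients and application to the Landau equation. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} 19 (2019), 253--295.

\bibitem{GI} J.~Guerand and C.~Imbert. Log-transform and the weak Harnack inequality for kinetic Fokker-Planck equations. \emph{J. Inst. Math. Jussieu} 22 (2023), 2749--2774.

\bibitem{GM} J.~Guerand and C.~Mouhot. Quantitative De Giorgi methods in kinetic theory. \emph{J. \'Ec. polytech. Math.} 9 (2022), 1159--1181. arXiv:2103.09646.

\bibitem{H} M.~Hou. Boundedness of weak solutions to degenerate Kolmogorov equations of hypoelliptic type in bounded domains. arXiv:2407.00800.

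\bibitem{IS} C.~Imbert and L.~Silvestre. The Schauder estimate for kinetic integral equations. \emph{Anal. PDE} 14 (2021), 171--204.

\bibitem{KW} K.~Kim and M.~Weidner. Sharp regularity near the grazing set for kinetic Fokker-Planck equations. arXiv:2603.04121.

\bibitem{NV} L.~Niebel and L.~Valentini. Sharp kinetic trace theory. arXiv:2607.24708.

\bibitem{PP} A.~Pascucci and S.~Polidoro. The Moser's iterative method for a class of ultraparabolic equations. \emph{Commun. Contemp. Math.} 6 (2004), 395--417.

\bibitem{S} L.~Silvestre. H\"older estimates for kinetic Fokker-Planck equations up to the boundary. \emph{Ars Inven. Anal.} (2022), Paper No.~6, 29 pp.

\bibitem{WZ} W.~Wang and L.~Zhang. The $C^\alpha$ regularity of a class of non-homogeneous ultraparabolic equations. \emph{Sci. China Ser. A} 52 (2009), 1589--1606.

\bibitem{Z} Y.~Zhu. Regularity of kinetic Fokker-Planck equations in bounded domains. arXiv:2206.04536.

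\end{thebibliography}

\end{document}
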